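\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the Spouse-Loving Variant of the Oberwolfach Problem with Variable Cycle Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a 2-regular graph of even order $n$, and let $K_n+I$ be the complete graph with a 1-factor added. We show that $K_n+I$ decomposes into copies of $F$ whenever $F$ has no triangles and its cycle lengths have a common divisor greater than 1. The same conclusion holds, without any common divisor, when $6\mid n$ and $F$ has no cycle of length 3, 4, 5 or 7, and also when $4\mid n$ and $F$ has at most two odd cycles. None of these results requires $n$ to be large.

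\medskip
\noindent{\em Keywords:} Oberwolfach Problem, Spouse-Loving Variant, resolvable covering, balanced tournament design.
\end{abstract}

\section{Introduction}

In the {\em Oberwolfach Problem}, $n$ guests dine repeatedly at round tables of sizes $m_1,\ldots,m_t\ge3$, where $m_1+\ldots+m_t=n$, and any two guests are to be neighbours at exactly one meal. Equivalently, $K_n$ is to be decomposed into 2-factors with cycle lengths $m_1,\ldots,m_t$. This forces $n$ to be odd. For even $n$ one may either delete a 1-factor $I$, which gives the {\em Spouse-Avoiding Variant}, or add one, which gives the {\em Spouse-Loving Variant}. We refer to \cite{Survey} for a survey.

Our subject is the latter variant. Following Bolohan, Buchanan, Burgess, \v{S}ajna, and Van Snick \cite{BBBSV}, we write OP$^+(m_1,\ldots,m_t)$ for the problem of decomposing $K_n+I$ into 2-factors with cycle lengths $m_1,\ldots,m_t$, and OP$^+(n;m)$ if all lengths equal $m$. The main theorem of \cite{BBBSV} solves OP$^+(n;m)$ for $m\ge5$, apart from the case $n=4m$ with $m$ odd. That case was later settled by Vadivu, Panneerselvam, and Muthusamy \cite{VPM}. Together with earlier work on triangles, this gives the following.

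\begin{theo}[\cite{AMS,BBBSV,LM,VPM}]\label{thm:uniform}
Let $n$ be even and $m\ge3$. Then OP$^+(n;m)$ has a solution if and only if $m\mid n$ and $(n,m)\notin\{(6,3),(12,3)\}$.
\end{theo}

Less is known when the lengths vary. There is a solution if all of them are even \cite{BBBSV}. Burgess, Danziger, and Traetta \cite{Flip} constructed solutions when each odd length occurs an even number of times and one even cycle is sufficiently long compared with the other cycles. The theorem of Glock, Joos, Kim, K\"uhn, and Osthus \cite{GJKKO} allows almost complete host graphs, and thereby gives solutions for all sufficiently large $n$. However, it provides no explicit bound, and so does not decide any given instance.

Our main result replaces the requirement that the lengths be equal by the requirement that they have a common divisor. In particular, for $m\ge4$, the cycles of length $m$ in Theorem~\ref{thm:uniform} may be replaced by cycles whose lengths are arbitrary multiples of $m$.

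\begin{theo}\label{thm:gcd}
Let $m_1,\ldots,m_t\ge4$ be integers with even sum. If $\gcd(m_1,\ldots,m_t)>1$, then OP$^+(m_1,\ldots,m_t)$ has a solution.
\end{theo}

We also obtain two results that need no common divisor. The first covers, for one third of all even orders, every 2-factor whose cycles have length at least 8.

\begin{theo}\label{thm:six}
Let $m_1,\ldots,m_t\ge6$ be integers, none equal to 7, whose sum is divisible by 6. Then OP$^+(m_1,\ldots,m_t)$ has a solution.
\end{theo}

\begin{theo}\label{thm:two}
Let $m_1,\ldots,m_t\ge3$ be integers, at most two of them odd, whose sum is divisible by 4. Then OP$^+(m_1,\ldots,m_t)$ has a solution.
\end{theo}

\section{Preliminaries}

An {\em $(m_1,\ldots,m_t)$-factorization} of a graph is a partition of its edges into 2-factors, each with cycle lengths $m_1,\ldots,m_t$. A {\em linear forest} is a disjoint union of paths, some of which may be isolated vertices. The {\em length} of a path is its number of edges.

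As in \cite{ASSW}, we work with blown-up paths and cycles. Let $Y_0,\ldots,Y_{\ell-1}$ be disjoint copies of $\ZZ_h$, called {\em layers}. The graph $P_\ell[h]$ has all edges between $Y_i$ and $Y_{i+1}$ for $0\le i\le\ell-2$. The graph $C_\ell[h]$ has, in addition, all edges between $Y_{\ell-1}$ and $Y_0$.

Let $Q_h=K_h$ for odd $h$, and $Q_h=K_h+I$ for even $h$. We obtain $G_{\ell,h}$ from $P_\ell[h]$ by placing a copy of $Q_h$ on each of $Y_0$ and $Y_{\ell-1}$ and, if $h$ is odd, adding a perfect matching between these two layers. Up to isomorphism, $G_{\ell,h}$ does not depend on the matchings used, so we may choose them freely. Throughout, we write
$$g=\lfloor h/2\rfloor .$$

Besides Theorem~\ref{thm:uniform}, we use the following known results.

\begin{theo}[{\cite[Theorem 1.3]{BBBSV}}, based on \cite{BD}]\label{thm:even}
If $m_1,\ldots,m_t\ge4$ are all even, then OP$^+(m_1,\ldots,m_t)$ has a solution.
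\end{theo}

\begin{theo}[{\cite[proof of Lemma 3.1]{BBBSV}}]\label{thm:starter}
For odd $m\ge5$, the graph $K_{2m}$ decomposes into $m$ subgraphs, each the disjoint union of an $m$-cycle and a path on $m$ vertices.
\end{theo}

Indeed, the starter constructed in \cite{BBBSV} consists of two $m$-cycles on two copies of $\ZZ_m$. It uses one mixed difference twice and every other difference once. We delete one edge of the repeated difference and take all translates.

\begin{theo}[\cite{ASSW}; see {\cite[Theorem 3.4]{HW}}]\label{thm:cycle}
If $\ell,h\ge3$ and $(\ell,h)\ne(3,6)$, then $C_\ell[h]$ has an $(\ell,\ldots,\ell)$-factorization.
\end{theo}

\begin{theo}[\cite{SRV}]\label{thm:btd}
For $g\ge3$, the edges of $K_{2g}$ can be arranged in a $g\times(2g-1)$ array so that each column is a perfect matching and each vertex occurs at most twice in each row.
\end{theo}

Such an array is called a {\em balanced tournament design}.

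\section{Results}

All our constructions start from the following reduction.

\begin{lemma}\label{lem:reduce}
Let $h\ge2$.
\begin{enumerate}
\item[(a)] For even $\ell$, the graph $K_{\ell h}+I$ decomposes into copies of $G_{\ell,h}$.
\item[(b)] For odd $m\ge5$, the graph $K_{2mh}+I$ decomposes into copies of the disjoint union of $C_m[h]$ and $G_{m,h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take Walecki's decomposition of $K_\ell$ into $\ell/2$ Hamilton paths. For (b), put $\ell=2m$ and use Theorem~\ref{thm:starter}. In either case there are $\ell/2$ paths and all degrees are odd, so each vertex is an end of exactly one path.

Replace each vertex by a layer and each edge by $K_{h,h}$. Assign the edges inside a layer to the path ending there, and complete each blown-up path with the additional matchings described in Section~2. Together these matchings form a 1-factor.
\end{proof}

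Theorem~\ref{thm:two} now follows from a variation of H\"aggkvist's doubling construction \cite{Hag}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let the sum be $2\ell$, so that $\ell$ is even. By Theorem~\ref{thm:even}, we may assume that $m_1$ and $m_t$ are the two odd lengths. By Lemma~\ref{lem:reduce}(a), it is enough to factorize $G_{\ell,2}$.

Write $Y_i=\{x_i,y_i\}$, and call the indices $(m_1+\ldots+m_j-1)/2$, for $1\le j<t$, {\em cuts}. They lie between 1 and $\ell-2$, and no two are consecutive. Take one copy of each of $x_0y_0$ and $x_{\ell-1}y_{\ell-1}$. For each cut $i$, join $x_i$ to both vertices of $Y_{i-1}$, and $y_i$ to both vertices of $Y_{i+1}$. When neither $i$ nor $i+1$ is a cut, take $x_ix_{i+1}$ and $y_iy_{i+1}$. This is a 2-factor with cycle lengths $m_1,\ldots,m_t$, and so is its complement in $G_{\ell,2}$.
\end{proof}

To accommodate more odd cycles we use larger layers. A family of bijections $\varphi_c:V\to\ZZ_h$, indexed by $c\in\ZZ_h$, is {\em Latin} if $c\mapsto\varphi_c(v)$ is a bijection for each $v\in V$.

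\begin{lemma}\label{lem:end}
Let $h\ge5$, and let $T$ be a linear forest with $h$ vertices and $g$ edges. Then there is a Latin family $(\varphi_c)$ on $V(T)$ such that the graphs $\varphi_c(T)$ decompose a copy of $Q_h$.
\end{lemma}

\begin{proof}
First suppose that $T$ is a perfect matching, so $h=2g$. In the array of Theorem~\ref{thm:btd}, each vertex occurs once in one row and twice in every other row. Each row has exactly two vertices that occur once. These pairs of vertices therefore form a perfect matching, which we append as a new column.

Each row is now a 2-regular multigraph. Orient its cycles, and index the columns by $\ZZ_h$. Let $\varphi_c$ map the two ends of the $j$th edge of $T$ to the tail and the head, respectively, of the edge in row $j$ and column $c$. Each vertex is a tail once and a head once in each row, so the family is Latin.

Otherwise, let $f_1,\ldots,f_{h-1}$ be the successive edges of the Hamilton path $0,1,-1,2,-2,\ldots$ on $\ZZ_h$. Both $f_i$ and $f_{h-i}$ have difference $\pm i$. Divide $\{1,\ldots,g\}$ into consecutive intervals whose sizes are the lengths of the nontrivial components of $T$. If $h$ is even, arrange that the last interval has size at least 2. Select $f_i$ for $i$ in the first, third, \ldots\ intervals, and $f_{h-i}$ for $i$ in the others.

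The maximal runs of selected edges correspond exactly to the intervals. We thus have a copy of $T$ with one edge of each difference $1,\ldots,g$, and its $h$ translates give the required family.
\end{proof}

Let $B$ be a graph with $h$ edges and bipartition $(X,Y)$, where $|X|=|Y|=h$. A {\em sum labelling} of $B$ labels each of $X$ and $Y$ bijectively by $\ZZ_h$ so that the $h$ edges have distinct sums of labels.

\begin{lemma}\label{lem:middle}
Suppose that $B$, as above, is a linear forest with $s$ nontrivial components. Then $B$ has a sum labelling in each of the following cases:
\begin{enumerate}
\item[(a)] $s$ is odd;
\item[(b)] each of $X$ and $Y$ contains a vertex of degree 2 and, if $s=2$, the two nontrivial components have different lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall list all $2h$ vertices, and label the vertices of each side $0,1,\ldots,h-1$ in order of appearance. If the vertex in position $p$ is joined to the most recent vertex of the other side, then this edge has sum $p-2$.

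(a) Let the nontrivial components be $B_1,\ldots,B_s$, of lengths $\alpha_1,\ldots,\alpha_s$, with subscripts modulo $s$. List them in the order $B_1,B_3,\ldots,B_s,B_2,\ldots,B_{s-1}$, each from one end to the other, and insert $\alpha_{i+1}-1$ isolated vertices after $B_i$. This uses all $h-s$ isolated vertices.

The path following $B_i$ starts $\alpha_i+\alpha_{i+1}$ positions later than $B_i$ does. Hence $B_i$ starts in a position congruent to $1+A_i$ modulo $h$, where $A_i=\alpha_1+\ldots+\alpha_{i-1}$. Its edges have sums $A_i,\ldots,A_i+\alpha_i-1$, so all sums are distinct.

(b) We may assume that $s$ is even. Let $d_X$ and $d_Y$ count the vertices of degree 2 in $X$ and $Y$, where without loss of generality $d_X\le d_Y$. The average degree in $Y$ is 1, so $Y$ contains $d_Y$ isolated vertices.

We choose a component $B'$ with a vertex $v\in X$ of degree 2, and another nontrivial component $B''$, of length $\alpha$ say. If $s=2$, let $B'$ be the longer one. It has length at least 3, so $v$ exists, and $d_X+d_Y\ge2\alpha-1$. If $s\ge4$, take any suitable $B'$, and let $B''$ be a shortest remaining nontrivial component. Then $d_X+d_Y\ge1+3(\alpha-1)\ge2\alpha-1$. In both cases $d_Y\ge\alpha$.

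Cut $B'$ into a path $B_1$ ending at $v$ and a path $B_3$ starting at $v$. Put $B_2=B''$, and call the other nontrivial components $B_4,\ldots,B_{s+1}$. List these $s+1$ paths as in (a), with one change: the $\alpha-1$ positions after $B_1$, and the position of the second occurrence of $v$, are filled with $\alpha$ isolated vertices of $Y$. Every vertex now occurs once, and each edge still joins a vertex to the most recent vertex of the other side. The computation in (a) therefore applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\ell\in\{6,8\}$ and $h\ge5$. Suppose that the vertices of a 2-regular graph $F$ are partitioned into sets $V_0,\ldots,V_{\ell-1}$ of size $h$ with the following properties.
\begin{enumerate}
\item For $i\in\{1,4,\ell-2\}$, each vertex of $V_i$ has one neighbour in $V_{i-1}$ and one in $V_{i+1}$.
\item The remaining edges consist of a linear forest with $g$ edges on each of $V_0$ and $V_{\ell-1}$, a graph $B$ between $V_2$ and $V_3$ that has $h$ edges and a sum labelling, and, if $h$ is odd, one edge between $V_0$ and $V_{\ell-1}$.
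\end{enumerate}
Then $G_{\ell,h}$, and hence $K_{\ell h}+I$, decomposes into copies of $F$.
\end{lemma}

\begin{proof}
For each $c\in\ZZ_h$ we map every $V_i$ bijectively to $Y_i$. For $i\in\{1,4,\ell-2\}$, use a bijection independent of $c$. On $V_0$ and $V_{\ell-1}$, use Lemma~\ref{lem:end}. Map the vertex of $V_2$ labelled $x$ to $x+c$, and the vertex of $V_3$ labelled $y$ to $y-c$. If $\ell=8$, use any Latin family on $V_5$.

As $c$ varies, each edge in property 1 runs through all edges from a fixed vertex to an adjacent layer. The images of $B$ cover each edge between $Y_2$ and $Y_3$ once, and the images of the two forests decompose the two copies of $Q_h$. For odd $h$, the images of the last edge form a perfect matching between the end layers. The claim for $K_{\ell h}+I$ follows from Lemma~\ref{lem:reduce}(a).
\end{proof}

We specify such a partition by writing each cycle of $F$ as a cyclic word in the indices $0,\ldots,\ell-1$, with exponents denoting repetition.

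\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let the sum be $n=6h$. By Theorems~\ref{thm:uniform}, \ref{thm:two} and~\ref{thm:even}, we may assume that the lengths are not all equal, that at least two are odd, and that at least four are odd if $h$ is even. Odd lengths are at least 9. Hence $h\ge5$, and $h\ge8$ if $h$ is even.

We first describe the construction. Choose $\kappa\in\{0,1,2\}$ with $\kappa\equiv h\pmod2$, and put $U=(h-\kappa)/2$. If $\kappa\ge1$, one cycle is declared {\em special}, and its length is written as $4\kappa+2+\sigma+\sigma'$ with $\sigma,\sigma'\ge0$. If $\kappa=0$, there is no special cycle and $\sigma=\sigma'=0$. The other lengths are divided into two lists $L$ and $R$, with sums $\Sigma L$ and $\Sigma R$. For some integer $\eps$, we then have
$$\Sigma L+\sigma=5U+g+\eps,\qquad \Sigma R+\sigma'=5U+g-\eps .$$
We shall make these choices so that
\begin{enumerate}
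\item[(A)] $0\le\eps\le U$ and $\eps\equiv U\pmod2$;
\item[(B)] each of $L$ and $R$ has at most $U$ terms;
\item[(C)] $\sum\lfloor x/4\rfloor\ge U$, where $x$ ranges over either of the extended lists $(L,\sigma)$ and $(R,\sigma')$.
\end{enumerate}

Given this, we can write each term of $(L,\sigma)$ as $4u+e+2p$, with $u,e,p$ non-negative integers, so that $u\ge1$ for the terms of $L$, and
$$\sum u=U,\qquad \sum e=g,\qquad \sum p=(U+\eps)/2 .$$
Indeed, the numbers $u$ exist by (B) and (C). The remainders $x-4u$ sum to $g+U+\eps$. At most $U+1\le g+1$ of them are odd, and the number of odd ones has the parity of $g$, so it is at most $g$. We may therefore start with $e\in\{0,1\}$ of the correct parity for each term, and increase these numbers in steps of 2 until their sum is $g$. The list $(R,\sigma')$ is treated in the same way, with $\sum p=(U-\eps)/2$.

Give a cycle of $L$ with parameters $u,e,p$ the word
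$$0^{e+1}\,12\,(32)^p\,1\,(0121)^{u-1}.$$
For a cycle of $R$, use the corresponding word with each index $i$ replaced by $5-i$. If $\sigma$ and $\sigma'$ have parameters $u,e,p$ and $u',e',p'$, give the special cycle the word
$$0^{e+1}\,(1210)^u\,1\,(23)^{p+p'+1}\,4\,(5434)^{u'}\,5^{e'+1}\,(4321)^{\kappa-1}.$$
All words have the correct lengths. The sets $V_1,\ldots,V_4$ have size $2U+\kappa=h$, while $V_0$ and $V_5$ have size $U+g+\min(\kappa,1)=h$. Each of $V_0$ and $V_5$ induces a linear forest with $g$ edges. Hence Lemma~\ref{lem:lift} applies, provided that the linear forest $B$ between $V_2$ and $V_3$, which has $2U+\kappa=h$ edges, has a sum labelling.

The forest $B$ has one component of length $2p$ for each non-special cycle with $p\ge1$. It also has $\kappa$ components of odd length, one of which is a single edge if $\kappa=2$. A term of $L$ with $p\ge1$ gives a vertex of degree 2 in $V_3$, and such a term of $R$ gives one in $V_2$. A component of length at least 3 gives both. Thus both sides of $B$ contain vertices of degree 2 unless
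\begin{equation}\label{eq:bad}
\eps=U\mbox{, and $L$ has $U$ terms, each with }p=1 .
\end{equation}
If (\ref{eq:bad}) holds, then $B$ has $U+\kappa$ nontrivial components.

To check (C), put $\omega(x)=x-6\lfloor x/4\rfloor$. A list with sum $N$ satisfies (C) precisely when
\begin{equation}\label{eq:omega}
N-\sum\omega(x)\ge6U-5 .
\end{equation}
For $x\ge0$ we have $\omega(x)\le3$, with equality only at $x=3$. Moreover, $\omega(6)=0$, and $\omega(x)\le-1$ for $x\ge8$. Let $M$ be the largest cycle length.

\medskip
{\sc Case $h$ odd or $M\ge11$.}
Take $\kappa\in\{1,2\}$. Then $U\ge\kappa+1$, $M\ge4\kappa+3$, and
$$5U+g=6U+\kappa-1=3h-2\kappa-1.$$
Let an $M$-cycle be special. Choose $L$ and $R$ so that $\Delta=\Sigma L-\Sigma R\ge0$ is as small as possible. Write $\Sigma L=3h-\lambda$, so that $\Delta=M-2\lambda$.

The list $L$ is nonempty, and each of its terms is at least $\Delta$, since otherwise moving that term to $R$ would improve the balance. Thus $\lambda\ge0$. If $\lambda\le2$, then no term of $R$ is smaller than a term of $L$: their difference would be at most $M-6<\Delta$, and exchanging them would improve the balance. Consequently,
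\begin{equation}\label{eq:close}
\mbox{if $\lambda\le2$, then all cycle lengths lie between $M-2\lambda$ and $M$.}
\end{equation}
As the lengths are not all equal, $\lambda\ge1$.

Let $\eps$ be the least integer with $\eps\ge\max(0,2\kappa+1-\lambda)$ and $\eps\equiv U\pmod2$. Put
$$\sigma=\eps-(2\kappa+1-\lambda)\ge0,\qquad \sigma'=M-4\kappa-2-\sigma.$$
If $\lambda\le2\kappa+1$, then $\sigma\le1$. Otherwise $\sigma\le\lambda-2\kappa$ and $M\ge2\lambda$. In both cases $\sigma'\ge0$. Note that $\eps\le2\kappa+1$. Also, if $\eps\ge\kappa+2$, then $\lambda\le\kappa$. Since $M-2\kappa\ge7$ and no length equals 7, statement (\ref{eq:close}) shows that
\begin{equation}\label{eq:eight}
\mbox{if $\eps\ge\kappa+2$, then all cycle lengths are at least 8.}
\end{equation}

If (A) fails, then $\eps\ge U+2$, which forces $\kappa=2$, $U=3$, $\eps=5$ and $\lambda=1$. Then $n=48$ and $\Sigma L=23$, so $L$ is $(23)$ or $(11,12)$ by (\ref{eq:close}). In the first case $t\le2$. In the second, $t\le4$ and one length is even. Both contradict the presence of four odd lengths, so (A) holds. Condition (B) follows from $\Sigma R\le\Sigma L<3h\le6(U+1)$.

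For either extended list, $\sum\omega(x)\le3$. This gives (\ref{eq:omega}) for $(L,\sigma)$. For $(R,\sigma')$ we need
$$\eps+\sum\omega(x)\le\kappa+4,$$
which is immediate if $\eps\le\kappa+1$. It also holds if $R$ is empty, since then $\sigma'\ge4U+g\ge10$ and $\omega(\sigma')<0$. In the remaining situation, (\ref{eq:eight}) gives $\sum\omega(x)\le\omega(\sigma')-1$. This suffices unless $\kappa=2$, $\eps=5$ and $\sigma'=3$. But then $\lambda=\sigma=1$ and $M=14$, so by (\ref{eq:close}) each term $x$ of $R$ has $\omega(x)\le-4$. Thus (C) holds.

If (\ref{eq:bad}) holds, then $U+\kappa$ is odd. Otherwise $\eps=U\ge\kappa+2$, and (\ref{eq:eight}) gives $8U\le\Sigma L\le7U+\kappa-1$, which is false. So Lemma~\ref{lem:middle}(a) applies. If (\ref{eq:bad}) fails, then Lemma~\ref{lem:middle}(b) applies, because either $h$ is odd or $B$ has a component of length $1<h/2$.

\medskip
{\sc Case $h$ even and $M\le10$.}
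Take $\kappa=0$, so $U=g\ge4$. The odd lengths all equal 9; let there be $2k\ge4$ of them. Put $k$ or $k-1$ of them, whichever has the parity of $g$, in one list, and the rest in the other. Then add the even lengths, of which there is at least one, one at a time to a list of least sum. Finally, name the lists so that $\Sigma L\ge\Sigma R$.

The sums are $6g\pm\eps$, where $\eps\equiv g\pmod2$. They initially differed by 0 or 18, so $\eps\le6$, with equality only if the sole even length is a single 6. This does not happen for $g=6$, as $9\nmid66$. For $g=4$, the lengths are $9,9,9,9,6,6$ and $\eps=0$. Hence (A) holds, and $\eps=U$ is possible only for $g=5$. Each list contains a 9, and $\omega(9)=-3$; this gives both (B) and (\ref{eq:omega}).

If (\ref{eq:bad}) holds, then $B$ has five nontrivial components. Lemma~\ref{lem:middle} therefore applies unless $B$ has exactly two nontrivial components, both of length $g$. In that event $g\in\{4,6\}$, since $p\le3$ for each cycle. As $\eps<U$, one component has its ends in $V_2$ and the other has its ends in $V_3$. Writing $x_i\in V_2$ and $y_i\in V_3$ for the vertices labelled $i$, we use the sum labellings
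$$\begin{array}{llll}
g=4: & x_0y_0x_1y_1x_2 &\mbox{and}& y_2x_5y_7x_7y_6,\\
g=6: & x_0y_0x_1y_1x_2y_2x_3 &\mbox{and}& y_3x_8y_{11}x_{11}y_{10}x_{10}y_8,
\end{array}$$
giving the unused labels to the isolated vertices.
\end{proof}

It remains to treat lengths with a common odd divisor $m\ge5$. Here we construct factors with short cycles and then merge these cycles.

\begin{lemma}\label{lem:merge}
Let a 2-factorization of a graph $G$ be given, and let $S\subseteq V(G)$. Let $x_1,\ldots,x_k\notin S$ each be joined to every vertex of $S$ by a single edge. Suppose that, in every factor, the $x_i$ lie on distinct cycles and each has exactly one neighbour in $S$. Then, by changing only edges between the $x_i$ and $S$, we can obtain a 2-factorization of $G$ in which these $k$ cycles of each factor are merged into one.
\end{lemma}

\begin{proof}
In each factor, let $s_i\in S$ be the neighbour of $x_i$, and replace $x_is_i$ by $x_is_{i+1}$, with subscripts modulo $k$. This merges the cycles. As the factor varies, $s_{i+1}$ takes each value in $S$ once, so every edge is still used once.
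\end{proof}

Let $\Pi$ be the following set of $g$ disjoint pairs in $\ZZ_h$: the pairs $\{x,-x\}$ with $x\ne0$ if $h$ is odd, and the pairs $\{x,x+g\}$ if $h$ is even.

\begin{lemma}\label{lem:cap}
Let $h\ge3$ and $d\ge1$, with $(h,d)\ne(4,1)$. The union of $P_{d+1}[h]$ and a copy of $Q_h$ on $Y_0$ decomposes into spanning linear forests $H_c$, for $c\in\ZZ_h$, with the following components:
\begin{enumerate}
\item for each pair of $\Pi$ in $Y_d$, a path joining that pair, with two vertices in each layer;
\item if $h$ is odd, a path from $c\in Y_0$ to $0\in Y_d$, with one vertex in each layer.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h$ is odd. Choose units $\mu_1,\ldots,\mu_d$ of $\ZZ_h$ with sum $-1$, by starting with $(-1)$ or $(1,-2)$ and appending copies of $(1,-1)$. Let $H_c$ consist of the matching $\Pi+c$ on $Y_0$ and the edges from $x\in Y_{i-1}$ to $x+\mu_ic\in Y_i$, for all $x$ and $1\le i\le d$. These forests are as required.

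Suppose that $h$ is even. Translations preserve $\Pi$, so we can pass from $d$ to $d+1$ by joining $x\in Y_d$ to $x+c\in Y_{d+1}$ in $H_c$. It therefore suffices to treat the least permitted $d$.

For $h\ge6$ and $d=1$, apply Lemma~\ref{lem:end} to the matching $\Pi$. Let $H_c$ consist of $\varphi_c(\Pi)$ on $Y_0$ and the edges from $x\in Y_1$ to $\varphi_c(x)\in Y_0$.

For $h=4$ and $d=2$, we have $\Pi=\{02,13\}$. Put $\Pi'=\{01,23\}$ and $\Pi''=\{03,12\}$. Give $H_0,H_1,H_2,H_3$ the matchings $\Pi',\Pi'',\Pi,\Pi$ on $Y_0$, and join $x\in Y_0$ to $x+c\in Y_1$ in $H_c$. The resulting paths pair the vertices of $Y_1$ according to $\Pi',\Pi',\Pi,\Pi$, respectively. Let $\theta$ be the transposition $(2\;3)$, and let $(\delta_0,\delta_1,\delta_2,\delta_3)=(1,3,0,2)$. In $H_c$, join $x\in Y_1$ to $\theta(\theta(x)+\delta_c)\in Y_2$. Each edge between these layers is used once, and all four pairings become $\Pi$.
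\end{proof}

\begin{lemma}\label{lem:multiples}
Let $m\ge5$ be odd, let $h\ge3$, and let $a_1,\ldots,a_t$ be positive integers. Each of the following graphs has an $(a_1m,\ldots,a_tm)$-factorization:
\begin{enumerate}
\item[(a)] $C_m[h]$, if $\sum a_i=h$;
\item[(b)] $G_{m,h}$, if $\sum a_i=h$ and $(m,h)\ne(5,4)$;
\item[(c)] $G_{2m,h}$, if $\sum a_i=2h$, $t\le h$, $\max a_i\ge3$, and $(m,h)\ne(5,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the factorization of Theorem~\ref{thm:cycle}. Since $m$ is odd, each of its cycles meets each layer once. Divide $Y_0$ into sets of sizes $a_1,\ldots,a_t$, and apply Lemma~\ref{lem:merge} to each set, with $S=Y_1$.

For (b) and (c), write $m=2r+1$. To {\em close at} a layer $Y_i$ means the following. List as $e_0,\ldots,e_{h-1}$ the pairs of $\Pi$ in $Y_{i-1}$, the pairs of $\Pi$ in $Y_{i+1}$, and, for odd $h$, the pair consisting of the vertices 0 of these two layers. In factor $c$, join both vertices of $e_j$ to $j+c\in Y_i$. This uses each edge incident with $Y_i$ once.

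(b) Apply Lemma~\ref{lem:cap} with $d=r-1$ from each end of $G_{m,h}$, and close at $Y_r$. For odd $h$, also join the vertices $c$ of the two end layers in factor $c$. Each factor consists of $h$ cycles of length $m$, one through each pair $e_j$. Choose a vertex from each $e_j$, and merge as in (a), with $S=Y_r$.

(c) The layers are $Y_0,\ldots,Y_{4r+1}$. Treat the two ends as in (b), and close at both $Y_r$ and $Y_{3r+1}$. The unused edges form a copy of $P_{2r}[h]$ on $Y_{r+1},\ldots,Y_{3r}$.

Take the factorization of $C_{2r-1}[h]$ from Theorem~\ref{thm:cycle}, and cut it open at one layer. This decomposes $P_{2r}[h]$ into $h$ linear forests, each joining every $x\in Y_{r+1}$ to $x\in Y_{3r}$ by a path with one vertex in each layer. Add one forest to each factor. In the excluded case $(r,h)=(2,6)$, instead join $x$ to $x+c$ at each of the three steps in factor $c$. The resulting map $x\mapsto x+3c$ preserves each pair of $\Pi$, which is all we need.

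Every factor now has $g$ {\em left} cycles of length $m$, $g$ {\em right} cycles of length $m$, and $h-g$ {\em long} cycles of length $2m$. We can mark these cycles by vertices independent of the factor: left cycles in $Y_{r-1}$, right cycles in $Y_{3r+2}$, and long cycles in both $Y_{r+1}$ and $Y_{3r}$. By Lemma~\ref{lem:merge}, used first with $S=Y_r$ and then with $S=Y_{3r+1}$, we may merge any group of cycles that has no left cycle, or has no right cycle, or contains a long cycle.

It remains to form such groups with total lengths $a_im$. Assume $a_1\ge\ldots\ge a_t$. Put $L=(a_2,a_4,\ldots)$ and $R=(a_3,a_5,\ldots)$. Each list has at most $g$ terms. Since $0\le\Sigma L-\Sigma R\le a_1$, both sums are at most $h$, and hence at least $h-a_1$.

Let $x$ be the largest integer with $x\le\min(g,\Sigma L)$ and $x\equiv\Sigma L\pmod2$. At most $x$ terms of $L$ are odd. We can therefore distribute $x$ left cycles among the groups belonging to $L$ so that group $i$ receives $b_i$ of them, where $b_i\le a_i$ and $b_i\equiv a_i\pmod2$. Define $y$ in the same way for $R$, and distribute $y$ right cycles likewise.

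Give group 1 the remaining $b_1=(g-x)+(g-y)$ left and right cycles. Then $b_1\equiv a_1\pmod2$, and
$$b_1\le\max(1,g-\Sigma L)+\max(1,g-\Sigma R)\le\max(2,\;a_1+1+g-h,\;a_1+2g-2h).$$
Since $a_1\ge3$ and $h-g\ge2$, we have $b_1<a_1$. Finally, give $(a_i-b_i)/2$ long cycles to group $i$, for each $i$. This uses exactly $h-g$ long cycles, and group 1 receives at least one. Every group can therefore be merged.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
By Theorems~\ref{thm:uniform} and~\ref{thm:even}, we may assume that the lengths are neither all equal nor all even. Let $m$ be a prime dividing all of them. If $m=3$, then Theorem~\ref{thm:six} applies, so let $m\ge5$. Write $m_i=a_im$ and $\sum a_i=2h$. Our assumptions exclude $h=1$. If $h=2$, they leave at most two odd lengths, and Theorem~\ref{thm:two} applies. Hence let $h\ge3$.

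First suppose that $(m,h)\ne(5,4)$. If $t\le h$, then some $a_i\ge3$, since the $a_i$ are not all equal to 2. The result follows from Lemmas~\ref{lem:reduce}(a) and~\ref{lem:multiples}(c). If $t>h$, then two of the $h+1$ sums $a_1+\ldots+a_j$, for $0\le j\le h$, are congruent modulo $h$. Their difference is positive and less than $2h$, so it equals $h$. Thus the $a_i$ split into two lists of sum $h$, and the result follows from Lemmas~\ref{lem:reduce}(b) and~\ref{lem:multiples}(a),(b).

Finally, let $(m,h)=(5,4)$, so $n=40$. By Theorem~\ref{thm:two}, we may assume that at least four $a_i$ are odd. Then the list of the $a_i$ contains $(3,1)$ or $(2,1,1)$, or else equals $(4,1,1,1,1)$ or $(5,1,1,1)$.

In the first two cases, by Lemmas~\ref{lem:reduce}(b) and~\ref{lem:multiples}(a), it suffices to find a $(15,5)$-factorization and a $(10,5,5)$-factorization of $G_{5,4}$. Add one edge inside each end layer of $P_5[2]$. The resulting graph decomposes into two Hamilton paths. One consists of one added edge and all edges joining equal elements of $\ZZ_2$; the other consists of the remaining edges. Their ends are the four vertices of the end layers. Blowing up by 2 thus decomposes $G_{5,4}$ into two copies of $G_{10,2}$, and the proof of Theorem~\ref{thm:two} supplies the required factorizations.

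In the last two cases, use Lemma~\ref{lem:lift} with eight layers of size 5. For the lengths $(20,5,5,5,5)$, take the words
$$01(23)^3(4543)^2\,4567,\quad 00121,\quad 00121,\quad 77656,\quad 77656,$$
and for the lengths $(25,5,5,5)$, take
$$0121001(23)^3(4543)^2\,4567,\quad 00121,\quad 77656,\quad 77656.$$
In both cases $B$ has just one nontrivial component, so it has a sum labelling by Lemma~\ref{lem:middle}(a).
\end{proof}

\section{Conclusion}

We have solved the Spouse-Loving Variant for all triangle-free 2-factors whose cycle lengths have a common divisor, and for all 2-factors of order divisible by 6 whose cycles have length at least 8. This is not a complete solution, and we leave the following question open.

\begin{prob}
Are $(3,3)$ and $(3,3,3,3)$ the only lists of integers $m_i\ge3$ with even sum for which OP$^+(m_1,\ldots,m_t)$ has no solution?
\end{prob}

By \cite{GJKKO}, there are only finitely many exceptions, but our constructions do not suffice to determine them. Theorem~\ref{thm:starter} fails for $m=3$, since OP$^+(3,3)$ has no solution; this is one obstacle to allowing triangles in Theorem~\ref{thm:gcd}. In Lemma~\ref{lem:lift} with $\ell=6$, one third of the vertices lie in $V_1\cup V_4$, while a 7-cycle contains at most two such vertices. Factors consisting mostly of 7-cycles therefore need another construction. Finally, our use of equal layers requires a suitable divisor of $n$, and gives nothing new when $n$ is twice a prime.

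\end{document}
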